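\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Nonlinear stability of moving kinks in a hyperbolic system\\ approximating a dimer array of oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the moving domain walls (kinks) of the continuum dimer model of Hadad, Vitelli and Al\`u. Li, Hofstrand and Weinstein proved that they are spectrally stable when the nonlinearity is concave, and conjectured that they are nonlinearly stable up to a phase shift. We prove this conjecture for small perturbations of every kink of nonzero speed, with no concavity, saturation or spectral hypothesis. Ahead of the kink, the perturbation may decay at any exponential rate above the threshold of spectral stability. The solution converges to a translate of the kink at the rate $t^{-1+\delta}$ in any co-moving window $[R,\infty)$, and at the rate $t^{-1/2}$ uniformly on the line. In particular, the perturbation does not grow away from the core.
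\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
We consider the semilinear hyperbolic system
\begin{equation}\label{eq:pde}
u_t=v_y+\N(u^2+v^2)v,\qquad v_t=u_y-\N(u^2+v^2)u
\end{equation}
for $b=(u,v):\R_y\times\R_t\to\R^2$. It is a continuum limit of the nonlinear Su--Schrieffer--Heeger array of Hadad, Vitelli and Al\`u \cite{HVA}. Its solutions obey the conservation law $\pd_t|b|^2=\pd_y(2uv)$, but no Hamiltonian structure is known.

Li, Hofstrand and Weinstein \cite{LHW} classified the traveling waves of \eqref{eq:pde}. They proved that supersonic pulses are nonlinearly convectively stable for saturable $\N$, because such a pulse outruns both families of characteristics. Kinks are subsonic, so radiation can return to the core. For kinks, \cite{LHW} establishes spectral stability in an exponentially weighted space, assuming that $\N$ is concave if the speed is not zero. Simulations of the nonlinear dynamics are reported in \cite{LHW,DLWZ}.

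It is conjectured in \cite[\S1.5.2]{LHW} that a perturbed kink converges to a translate of itself in $H^1([R,\infty))$, in the moving frame. The same section asks whether concavity is needed, and whether the perturbation grows far from the core. In this article we answer these questions for small perturbations of moving kinks.

\subsection{Assumptions on the nonlinearity}
We assume only that $\N$ is smooth on $[0,\infty)$ and that
\begin{equation}\label{eq:N}
\N(0)=1,\qquad \N(1)=0,\qquad \N'<0\ \text{ on }(0,1].
\end{equation}
Set $K=-\N'(1)$. The examples $\N(\rho)=1-\rho$ and $\N(\rho)=(1-\rho)/(1+\rho)$ both satisfy \eqref{eq:N}; the second is not concave.

For $0\le c<1$ let $\gamma=(1-c^2)^{-1/2}$ and $\theta_c=-\frac12\arcsin c$. The kink of speed $c$ is the solution $b_*(\xi)$, $\xi=y-ct$, given by
\[
b_*(\xi)=r(\gamma\xi)(\cos\theta_c,\sin\theta_c),\qquad r'=r\N(r^2),\quad r(0)=\tfrac12 .
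\]
It joins the zero state at $-\infty$ to a linearly unstable equilibrium at $+\infty$. All other kinks, including those with $c<0$, arise from these by translation and by the symmetries $b\mapsto-b$ and $(u,v)(y)\mapsto(v,-u)(-y)$. Our results carry over to them.

\subsection{Summary of results}

\begin{theorem}[Nonlinear stability of moving kinks]\label{thm:main}
Assume \eqref{eq:N}. Let $0<c<1$, $0<\delta\le\frac1{40}$, and $W(\xi)=1+e^{a\xi}$, where
\begin{equation}\label{eq:a}
K\sqrt{\frac{1-c}{1+c}}<a\le\frac K{\sqrt{1-c^2}} .
\end{equation}
There are $\epsilon_0,C>0$ with the following property. If
\[
\epsilon:=\|WB_0\|_{H^4}+\|\xi B_0\|_{H^2}\le\epsilon_0,
\]
then the solution of \eqref{eq:pde} with data $b_*+B_0$ exists for all $t\ge0$. There is a shift $\xi_0$, with $|\xi_0|\le C\epsilon$, such that $B(\xi,t)=b(\xi+ct,t)-b_*(\xi-\xi_0)$ satisfies:
\begin{enumerate}
\item For every $R\in\R$, $\ \|B(t)\|_{H^1([R,\infty))}\le C_R\,\epsilon\jp t^{-1+\delta}$.
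\item On the whole line,
\[
\|WB(t)\|_{L^\infty}\le C\epsilon\jp t^{-1/2},\qquad \|B(t)\|_{L^2}\le C\epsilon,\qquad\|WB(t)\|_{H^4}\le C\epsilon\jp t^{\delta}.
\]
\item The radiated mass $m_\infty=\lim_{t\to\infty}\|B(t)\|_{L^2}^2$ exists, and
\[
\xi_0=m_\infty-\int_\R\big(2b_*\cdot B_0+|B_0|^2\big)\,d\xi .
\]
If $m_\infty>0$, then $\liminf_{t\to\infty} t^{1/2}\|B(t)\|_{L^\infty}>0$.
\end{enumerate}
\end{theorem}

Part 1 is the conjectured convergence, with a rate. The upper bound in \eqref{eq:a} does not restrict the data, since faster decay implies slower decay. The lower bound is the spectral threshold: for smaller $a$, the essential spectrum in the weighted space enters the open right half-plane \cite[\S\S5.2, 8.1]{LHW}.

\begin{theorem}[Linear stability without concavity]\label{thm:lin}
Assume \eqref{eq:N} and let $0\le c<1$. The linearization about $b_*$ in the moving frame generates a uniformly bounded semigroup for the norm $\|(1+e^{K\gamma\xi})B\|_{L^2}$. In particular, its spectrum in this space lies in $\{\Re z\le0\}$.
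\end{theorem}

\subsection{Strategy and earlier work}
In suitable variables the linearization is a Dirac operator with a damping term proportional to $c$ (Section \ref{sec:kink}). These variables adapt the transformation applied to the eigenvalue problem in \cite[\S8.3]{LHW}. The use of exponential weights goes back to Sattinger \cite{Sat} and Pego and Weinstein \cite{PW}. Here they give no spectral gap: behind the kink the damping disappears, and the radiation solves a cubic Dirac equation, which is of long-range type in one dimension.

Small solutions of the translation-invariant cubic Klein--Gordon and Dirac equations were treated by Delort \cite{Del}, Lindblad and Soffer \cite{LS}, and Candy and Lindblad \cite{CL}. Like them, we use Klainerman's Lorentz vector field \cite{Kla}. Its commutator with the kink grows like $t$. For self-adjoint problems this difficulty is usually handled by the distorted Fourier transform; see \cite{GPR,Ste}. Our operator is not normal. We use instead a smoothing estimate of Kato's type \cite{Kato}, refined by a weight at the thresholds (Section \ref{sec:linear}). Local smoothing was used for one-dimensional soliton stability by Mizumachi \cite{Miz}.

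To recover the rate $t^{-1/2}$ we average the conserved density over intervals of length $\sqrt t$ (Section \ref{sec:decay}). This is a quadratic variant of the wave packet method of Ifrim and Tataru \cite{IT}. Section \ref{sec:nonlinear} closes the argument, linearizing about the wave selected at the final time as in Buslaev and Perelman \cite{BP}.

Asymptotic stability of kinks is known in several Hamiltonian scalar field models; see \cite{KMMV,ChL,CLY} and their references. Those kinks join stable vacua, and the results do not apply to \eqref{eq:pde}.

\subsection{Future directions, open questions}
The conjecture in \cite{LHW} does not exclude $c=0$ or large perturbations, and we treat neither. At $c=0$ the damping vanishes, so internal modes and threshold resonances are no longer ruled out. The endpoint of the lower bound in \eqref{eq:a} is also left open.

\subsection{Notation and conventions}
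We write $\jp x=(1+x^2)^{1/2}$ and $x_-=\max(-x,0)$. The $L^2(\R)$ norm and inner product are $\|\cdot\|$ and $\jp{\cdot,\cdot}$. The standard basis of $\R^2$ is $e_1,e_2$, and
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad E=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Constants in $\ls$ depend only on $\N,c,a,\delta$. With $\varpi(x)=\min(1,e^{x/4})$, the spaces $\HH_-$, $\HH_+$ and $\X$ have the norms
\[
\|f\|_-=\|\varpi f\|,\qquad\|f\|_+=\|f/\varpi\|,\qquad\|f\|_\X=\|f\|_{H^4}+\|xf\|_{H^2}.
\]
Thus $\HH_\pm$ are unweighted on $x\ge0$. We abbreviate $L^2_T=L^2([0,T])$. Fix a smooth cutoff $0\le\chi\le1$ with $\chi=1$ on $x\le-2$ and $\chi=0$ on $x\ge-1$. On intervals of length at least one we have, uniformly,
\begin{equation}\label{eq:GN}
\|f'\|_{L^2}\ls\|f\|_{L^2}^{3/4}\|f\|_{H^4}^{1/4},\qquad\|f\|_{L^\infty}\ls\|f\|_{L^2}^{7/8}\|f\|_{H^4}^{1/8}.
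\end{equation}

\section{Kinks and their linearization}\label{sec:kink}

Let $M=I-c\sigma_1$, so that $M^{1/2}=\cos\theta_c\,I+\sin\theta_c\,\sigma_1$. Set
\[
x=\gamma(y-ct),\qquad s=t/\gamma,\qquad\tau=s-cx,\qquad b=M^{1/2}\beta .
\]
Since $cI+\sigma_1=\gamma^{-2}\sigma_1M^{-1}$ and $M^{1/2}JM^{1/2}=\gamma^{-1}J$, the system \eqref{eq:pde} becomes
\begin{equation}\label{eq:beta}
M\beta_s=\sigma_1\beta_x+\F(\beta),\qquad\F(\beta)=\N(\beta\cdot M\beta)J\beta .
\end{equation}
The kink is now $r(x)e_1$, and the Lorentz boost is
\[
Z=y\pd_t+t\pd_y=(x+c\tau)\pd_s+\tau\pd_x .
\]
Define
\[
w=\N(r^2)^{1/2},\qquad n=-r^2\N'(r^2)>0,\qquad F=w^2-n,\qquad d=2cn .
\]
Then $r'=rw^2$ and $w'=-nw$. Up to constant factors, $r\simeq\min(e^x,1)$, $w\simeq\min(1,e^{-Kx})$ and $1-r\simeq w^2$. It follows that
\begin{equation}\label{eq:coef}
|F-1|+d\ls r^2,\qquad|F'|+|d'|\ls r^2w^2,\qquad F(+\infty)=-K .
\end{equation}
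For $c>0$, the function $d$ has a positive lower bound on every half-line $[-\ell,\infty)$.

We have $D\F(re_1)\psi=w^2J\psi+2n(\psi_1-c\psi_2)e_2$. Hence the linearization of \eqref{eq:beta} at $\beta=re_1+w\psi$ is
\begin{equation}\label{eq:L}
M\psi_s=\LL\psi,\qquad\LL=\sigma_1\pd_x+FJ-dE .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
The operator $\sigma_1\pd_x+FJ$ is skew-adjoint with domain $H^1$, and $dE$ is bounded and nonnegative. So $M^{-1}\LL$ generates a contraction semigroup for the inner product $\jp{M\cdot,\cdot}$. Finally, $1/w\simeq1+e^{K\gamma\xi}$.
\end{proof}

From now on $0<c<1$. The translation mode $\varphi=\sqrt2\,rw\,e_1$ satisfies $\LL\varphi=\LL^*\varphi=0$ and $\jp{M\varphi,\varphi}=2\int rr'=1$. We remove it by setting
\[
\tilde\LL=\LL-\jp{M\cdot,\varphi}M\varphi,\qquad\U(s)=e^{sM^{-1}\tilde\LL}M^{-1},\qquad R(z)=(zM-\tilde\LL)^{-1}\quad(\Re z>0).
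\]
The operator $\tilde\LL$ is again dissipative, so $\U(s)$ is uniformly bounded on $L^2$. Its Laplace transform is $R(z)$.

\section{Nonlinear dynamics around the kink}\label{sec:setup}

\subsection{The far field ahead of the kink}
The data in Theorem \ref{thm:main} may decay more slowly than $w$. We first remove this slow tail. Put $\bar a=a/\gamma\in(K(1-c),K]$, $\chi_+(x)=\chi(-x)$ and $\beta_0(x)=M^{-1/2}B_0(x/\gamma)$.

\begin{lemma}\label{lem:far}
For small $\epsilon$ there are functions $\vartheta$ and $k$ on $s\ge0$, supported in $x\ge1$ and in $1\le x\le2$ respectively, such that
\[
M\vartheta_s=\sigma_1\vartheta_x+\F(e_1+\vartheta)+k,\qquad\vartheta(0)=\chi_+^2\beta_0,
\]
and, for some $\nu_0>0$,
\[
\|e^{\bar ax}\vartheta\|_{H^4}+\|e^{\bar ax}\vartheta_s\|_{H^3}+\|k\|_{H^4}+\|k_s\|_{H^3}\ls\epsilon e^{-\nu_0s}.
\]
These functions are continuous in $s$ in the stated norms.
\end{lemma}
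The proof is given in Appendix \ref{app:far}.

\subsection{The perturbation equation}
For a shift $|h|\le1$, write $\vartheta^h=\vartheta(s,x+h)$ and $k^h=k(s,x+h)$, and define $\psi=\psi^h$ by
\begin{equation}\label{eq:ansatz}
\beta(s,x+h)=r(x)e_1+\vartheta^h(s,x)+w(x)\psi(s,x).
\end{equation}
Then $\|\psi^h(0)\|_\X\ls\epsilon+|h|$, and
\begin{equation}\label{eq:psi}
M\psi_s=\LL\psi+G,\qquad G=G_0+G_1+G_2 .
\end{equation}
Here $G_0=\chi\,(\F(\psi)-J\psi)$ is cubic in $\psi$, and $G_1,G_2$ are defined by
\begin{align*}
G_0+G_1&=w\int_0^1(1-\theta)D^2\F(re_1+\theta w\psi)[\psi,\psi]\,d\theta,\\
wG_2&=\F(re_1+w\psi+\vartheta^h)-\F(re_1+w\psi)-\F(e_1+\vartheta^h)+\F(e_1)-k^h .
\end{align*}
Note that $\F(e_1)=0$. The first right-hand side is smooth in $(r,w,\psi)$. It vanishes at $w=0$, and equals $\F(\psi)-J\psi$ at $(r,w)=(0,1)$. Therefore $G_1=G_1(x,\psi)$ is localized: for $|\psi|\le1$,
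\begin{equation}\label{eq:G1}
|\pd_x^j\pd_\psi^lG_1|\ls_{j,l} rw\,|\psi|^{\max(2-l,0)},\qquad\jp x\,rw\ls\varpi^3 .
\end{equation}
The term $G_2$ is supported in $x\ge0$. By Taylor's formula, $G_2+k^h/w$ is a bilinear expression in $\vartheta^h$ and $\psi+w^{-1}(r-1)e_1$ with smooth coefficients. So, for $|\psi|\le1$,
\begin{equation}\label{eq:G2}
\|\jp xG_2\|_{H^4}+\|\jp x\pd_sG_2\|\ls\epsilon e^{-\nu_0s}\big(1+\|\psi\|_{H^4}\big).
\end{equation}

\subsection{Local well-posedness}
The flow of \eqref{eq:L} is a strongly continuous group on $\X$, and $G$ is locally Lipschitz on $\X$. By the contraction principle and the Moser estimates, \eqref{eq:psi} with $h=0$ has a unique maximal solution in $C([0,T_*);\X)$. It continues as long as $\|\psi\|_{L^\infty}$ stays bounded. By \eqref{eq:ansatz}, the map $(s,h)\mapsto\psi^h(s)\in\X$ is continuous.

\section{Linearized stability analysis}\label{sec:linear}

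Write $z=\eta+i\lambda$ with $\eta>0$, and $\hat f(z)=\int_0^\infty e^{-zs}f(s)\,ds$. Let
\[
\mu=\sqrt{1+z^2}\quad(\Re\mu>0),\qquad\nu_\pm=\mu\pm cz,\qquad\kappa=|\mu|/|1+z| .
\]
From $(\mu-z)(\mu+z)=1$ we get $\Re\mu>\eta$, so $\Re\nu_\pm>0$. Also
\begin{equation}\label{eq:kappa}
\kappa\le\min(1,|\mu|),\qquad|\pd_z\mu|\le\kappa^{-1}\ls1+|\lambda^2-1|^{-1/2}.
\end{equation}
The weight $\kappa$ vanishes at the thresholds $z=\pm i$. The norm $L^2_\lambda$ is taken along a line $\Re z=\eta\in(0,1]$, and all bounds are uniform in $\eta$.

\subsection{The trivial equilibrium on a half-line}
Let $\LL_0=\sigma_1\pd_x+J$. The next two lemmas are proved in Appendices \ref{app:green} and \ref{app:laplace}.

\begin{lemma}\label{lem:green}
For $g\in L^2(\R_-)$, the problem $(zM-\LL_0)\phi=g$, $\phi_1(0)=0$, has a unique solution $\phi=R_0(z)g\in H^1(\R_-)$. It is given by
\begin{equation}\label{eq:green}
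\phi(x)=-\mathsf f(x)\int_{-\infty}^xe^{-\nu_+(x-x')}\mathsf e^{\mathsf T}\sigma_3g(x')\,dx'-\mathsf e\int_x^0e^{-\nu_-(x'-x)}\mathsf f(x')^{\mathsf T}\sigma_3g(x')\,dx',
\end{equation}
where the vectors $\mathsf e(z)$ and $\mathsf f(z,x)$ are analytic in $z$ and satisfy
\[
|\mathsf e|+\kappa|\pd_z\mathsf e|\ls1,\qquad|\mathsf f|\ls\jp x,\qquad\kappa|\pd_z\mathsf f|\ls\jp x^2 .
\]
In particular, $R_0$ and $\kappa\,\pd_zR_0$ are uniformly bounded from $\HH_+$ to $\HH_-$.
\end{lemma}

\begin{lemma}\label{lem:laplace}
For $g\in L^2(\R_+)$,
\[
\Big\|\kappa^{-1/2}\int_0^\infty e^{-\nu_+x}g(x)\,dx\Big\|_{L^2_\lambda}\ls\|g\|_{L^2(\R_+)}.
\]
\end{lemma}

We compare $R$ with $R_0$ as follows. Let $\tilde\chi$ be smooth, equal to $1$ on $x\le-1$ and to $0$ on $x\ge-\frac12$. Define
\[
V\phi=(\tilde\LL-\LL_0)(\tilde\chi\phi)+\tilde\chi'\sigma_1\phi,\qquad V'u=\chi(\tilde\LL-\LL_0)u-\chi'\sigma_1u .
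\]
By \eqref{eq:coef}, both operators are bounded from $\HH_-$ to $\HH_+$. Applying $zM-\tilde\LL$ to $\tilde\chi R_0g$, and $zM-\LL_0$ to $\chi Rg$, gives
\begin{align}
Rg&=(\tilde\chi+RV)R_0g&&\text{if $g$ is supported in $x\le-1$},\label{eq:par1}\\
\chi Rg&=R_0(\chi+V'R)g&&\text{for all }g\in L^2.\label{eq:par2}
\end{align}

\subsection{Resolvent bounds for the kink}

\begin{proposition}\label{prop:res}
The operators $R(z)$ and $\kappa\,\pd_zR(z)$ are bounded from $\HH_+$ to $\HH_-$, uniformly for $0<\Re z\le1$.
\end{proposition}

\begin{proof}
\emph{Small $z$.} Since $F(-\infty)>0>F(+\infty)$, the scalar operators $\pd_x\mp F:H^1\to L^2$ are Fredholm of index $\pm1$. The operator $\LL$ is triangular with these entries, so $\tilde\LL$ has index zero. If $\tilde\LL u=0$, then $\Re\jp{\tilde\LL u,u}=0$ forces $u_2=0$ and $\jp{Mu,\varphi}=0$. Then $u_1'=Fu_1$, so $u$ is a multiple of $\varphi$, and hence $u=0$. Thus $\tilde\LL$ is invertible, and $R(z)$ is uniformly bounded on $L^2$ for $|z|\le z_0$, for some $z_0>0$.

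\emph{The damped region.} Let $|z|\ge z_0$, $u=R(z)g$, and $\varrho=\|g\|_++(\|g\|_+\|u\|_-)^{1/2}$. Pairing the equation with $u$ gives
\[
\int d|u_2|^2+|\jp{Mu,\varphi}|^2\le\Re\jp{g,u}\le\varrho^2 .
\]
Therefore $(zM-\LL)u=\tilde g$ with $\|\tilde g\|_+\ls\varrho$. In components,
\[
z(u_1-cu_2)=u_2'+Fu_2+\tilde g_1,\qquad z(u_2-cu_1)=u_1'-Fu_1-du_2+\tilde g_2 .
\]
Fix $\ell>0$ and let $\theta=1-\chi(\cdot+\ell+1)$. The $L^2$ norm of $u_2$ on the support of $\theta$ is at most $C_\ell\varrho$. Multiply the first equation by $\theta^2\bar u_1$, integrate by parts, and use the second:
\[
z\|\theta u_1\|^2=\int\big(\theta^2(czu_2+\tilde g_1)-2\theta\theta'u_2\big)\bar u_1-\int\theta^2u_2\,\overline{\big(z(u_2-cu_1)+du_2-\tilde g_2\big)} .
\]
The right side is at most $C_\ell(1+|z|)\varrho(\varrho+\|\theta u_1\|)$ in modulus. Hence $\|u\|_{L^2(x\ge-\ell-2)}\le C_\ell\varrho$.

\emph{The region behind the kink.} With $\chi_\ell=\chi(\cdot+\ell)$ we have
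\[
\chi_\ell u=R_0\big(\chi_\ell\tilde g+(\LL-\LL_0)\chi_\ell u-\chi_\ell'\sigma_1u\big).
\]
Lemma \ref{lem:green} and \eqref{eq:coef} give $\|\chi_\ell u\|_-\le Ce^{-\ell}\|\chi_\ell u\|_-+C_\ell\varrho$. Choose $\ell$ large. Then $\|u\|_-\ls\varrho$, and so $\|u\|_-\ls\|g\|_+$.

\emph{The derivative.} We have $\pd_zR=-RMR$ and $\pd_zR_0=-R_0MR_0$. By \eqref{eq:par1} and \eqref{eq:par2},
\[
\pd_zR=-RM(1-\chi)R+(\tilde\chi+RV)(\pd_zR_0)(\chi+V'R).
\]
Multiplication by $1-\chi$ maps $\HH_-$ to $\HH_+$, so Lemma \ref{lem:green} completes the proof.
\end{proof}

The operator $\sigma_3R(z)^*\sigma_3$ equals $R(\bar z)$ with $c$ replaced by $-c$ in $M$, and with $F,d$ unchanged. The proofs above, and those of Lemmas \ref{lem:green} and \ref{lem:laplace}, do not use the sign of $c$ in $M$. Hence they also apply to the adjoint.

\subsection{Smoothing estimates}

\begin{proposition}\label{prop:smooth}
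Let $T>0$, $\eta=1/\jp T$ and $e^{-\eta s}S\in L^2(\R_+;\HH_+)$. Then $\Phi(s)=\int_0^s\U(s-s')S(s')\,ds'$ satisfies
\begin{align}
\|\Phi(T)\|&\ls\|S\|_{L^2_T\HH_+},\label{eq:sm1}\\
\|\Phi(T)\|&\ls\|\kappa^{1/2}\hat S\|_{L^2_\lambda\HH_+}.\label{eq:sm2}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{eq:sm1} we may set $S=0$ on $s>T$. Proposition \ref{prop:res} and Plancherel's theorem give $\|\Phi\|_{L^2_T\HH_-}\ls\|S\|_{L^2_T\HH_+}$. Dissipativity gives $\jp{M\Phi(T),\Phi(T)}\le2\int_0^T\|S\|_+\|\Phi\|_-\,ds$. This proves \eqref{eq:sm1}.

We claim next that
\begin{equation}\label{eq:kato}
\|\kappa^{-1/2}R(z)^*g\|_{L^2_\lambda\HH_-}\ls\|g\| .
\end{equation}
The dual of \eqref{eq:sm1} is $\|\U(s)^*g\|_{L^2(\R_+;\HH_-)}\ls\|g\|$. By Plancherel's theorem, this gives \eqref{eq:kato} on $|\lambda|\ge2$, where $\kappa\simeq1$. On $|\lambda|\le2$ it suffices, by the symmetry noted above, to treat $R$ in place of $R^*$. Write
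\[
Rg=R(1-\chi)g+(\tilde\chi+RV)R_0\chi g .
\]
The first term is $O(\|g\|)$ in $\HH_-$. So is the contribution of the second integral in \eqref{eq:green}, which is $O(\jp x^{3/2}\|g\|)$ pointwise. Both are acceptable because $\kappa^{-1}$ is locally integrable. The first integral in \eqref{eq:green} is controlled by Lemma \ref{lem:laplace}, for each fixed $x$. This proves \eqref{eq:kato}.

Finally, Plancherel's theorem gives
\[
\jp{\Phi(T),g}=\frac1{2\pi}\int e^{zT}\jp{\hat S(z),R(z)^*g}\,d\lambda,
\]
and \eqref{eq:sm2} follows from \eqref{eq:kato}.
\end{proof}

\subsection{Local decay and the Lorentz boost}
Consider a forcing $\Gamma=\Gamma_0+\Gamma_1$, with $\Gamma_0$ supported in $x\le-1$ and $\jp x\Gamma_j\in C([0,T];H^1)\cap C^1([0,T];L^2)$. Define
\begin{align*}
[\Gamma]_T={}&\int_0^T\big(\|\Gamma_0\|+\|Z\Gamma_0\|\big)ds+\|\jp s^{4/3}\jp x^2\Gamma_0\|_{L^2_T\HH_-}\\
&+\|\jp s\Gamma_1\|_{L^2_T\HH_+}+\|Z\Gamma_1\|_{L^2_T\HH_+}+\sup_{s\le T,\ j=0,1}\|(\jp s+|x|)\Gamma_j\| .
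\end{align*}

\begin{proposition}\label{prop:Z}
Let $\zeta\in C([0,T];\X)$ solve $M\zeta_s=\LL\zeta+\Gamma$, with $\jp{M\zeta,\varphi}=0$ on $[0,T]$. Then, uniformly in $T$,
\begin{equation}\label{eq:Zest}
\|Z\zeta(T)\|+\jp T\|\zeta(T)\|_-+\|\jp s^{2/3}\zeta\|_{L^2_T\HH_-}\ls\|\zeta(0)\|_\X+[\Gamma]_T .
\end{equation}
\end{proposition}

\begin{proof}
Subtracting $e^{-s}\zeta(0)$ from $\zeta$ adds $e^{-s}(\LL+M)\zeta(0)$ to the forcing. Split by $\chi$ and $1-\chi$, this term has norm $O(\|\zeta(0)\|_\X)$. So we may assume $\zeta(0)=0$. Extend $\Gamma$ by zero for $s>T$, and extend $\zeta$ by Duhamel's formula for $\tilde\LL$. Then $\hat\zeta=R\hat\Gamma$.

Take $\eta=1/\jp T$, and set
\[
\|f\|_{\mathcal Y_\pm}=\|\kappa^{-1/2}f\|_{L^2_\lambda\HH_\pm}+\|\kappa^{1/2}\pd_zf\|_{L^2_\lambda\HH_\pm}.
\]
By \eqref{eq:kappa}, $\kappa^{-1/2}\in L^3+L^\infty$. Since $H^{1/3}\subset L^6\cap L^2$, we obtain the first of the following inequalities, and the second by duality:
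\begin{equation}\label{eq:sob}
\|\kappa^{-1/2}\hat f\|_{L^2_\lambda}\ls\|\jp s^{1/3}e^{-\eta s}f\|_{L^2_s},\qquad\|\jp s^{-1/3}e^{-\eta s}f\|_{L^2_s}\ls\|\kappa^{1/2}\hat f\|_{L^2_\lambda}.
\end{equation}

\emph{Step 1: $\|\hat\zeta\|_{\mathcal Y_-}\ls[\Gamma]_T$.}
Let $\phi=R_0\hat\Gamma_0$. By \eqref{eq:par1}, $\hat\zeta=\tilde\chi\phi+R(V\phi+\hat\Gamma_1)$. By Proposition \ref{prop:res}, $R$ maps $\mathcal Y_+$ to $\mathcal Y_-$, and by \eqref{eq:sob}, $\|\hat\Gamma_1\|_{\mathcal Y_+}\ls[\Gamma]_T$. It remains to estimate the two terms of $\phi$ in \eqref{eq:green}.

Call the second term $\phi^\flat$. Lemma \ref{lem:green} gives
\[
\kappa^{-1/2}|\phi^\flat|+\kappa^{1/2}|\pd_z\phi^\flat|\ls\kappa^{-1/2}\jp x^2\int_x^0\big(|\hat\Gamma_0|+|\widehat{s\Gamma_0}|\big)dx' .
\]
By Young's convolution inequality, $\|\jp x^2\int_x^0|g|\|_-\ls\|\jp x^2g\|_-$ on $\R_-$. So \eqref{eq:sob} gives $\|\phi^\flat\|_{\mathcal Y_-}\ls[\Gamma]_T$.

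The first term is $-\mathsf f\,\mathsf e^{\mathsf T}\sigma_3I[\Gamma_0]$, where
\[
I[g](z,x)=\int_0^T\!\!\int_{-\infty}^xe^{-zs-\nu_+(x-x')}g(s,x')\,dx'ds .
\]
By Lemma \ref{lem:laplace} and Minkowski's inequality,
\begin{equation}\label{eq:I}
\sup_x\|\kappa^{-1/2}I[g](\cdot,x)\|_{L^2_\lambda}\ls\int_0^T\|g\|\,ds .
\end{equation}
The exponential $e^{-zs+\nu_+x}=e^{-z\tau+\mu x}$ is annihilated by $\mu\pd_z+Z$, and $Z$ is divergence free. Integration by parts, with $\tau'=s-cx'$, therefore gives
\[
\mu(\pd_z+x\,\pd_z\nu_+)I[\Gamma_0]=I[Z\Gamma_0]-\widehat{\tau\Gamma_0}-\Big[e^{-zs}\int_{-\infty}^xe^{-\nu_+(x-x')}(x'+c\tau')\Gamma_0\,dx'\Big]_{s=0}^{s=T}.
\]
Here $Z\Gamma_0$ is the classical derivative on $[0,T]$. Multiply by $\kappa^{1/2}/|\mu|\le\kappa^{-1/2}$. The three terms on the right are then controlled by \eqref{eq:I}, \eqref{eq:sob} and Lemma \ref{lem:laplace}, respectively. Together with the bounds on $\mathsf e$ and $\mathsf f$, this proves Step 1.

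\emph{Step 2: local decay.}
Since $\pd_z\hat\zeta=-\widehat{s\zeta}$, Step 1 and \eqref{eq:sob} bound the third term of \eqref{eq:Zest}. Moreover, $\pd_z\hat\zeta$ lies in $L^1_\lambda\HH_-$ on $|\lambda|\le2$ and in $L^2_\lambda\HH_-$ on $|\lambda|\ge2$. For $T\ge2$ it follows that $\int_{T-1}^Ts\|\zeta\|_-\,ds\ls[\Gamma]_T$. Because $|\varpi'|\le\varpi$, we also have
\[
\frac d{ds}\jp{M\varpi\zeta,\varpi\zeta}\ls\|\zeta\|_-^2+\|\zeta\|_-\|\Gamma\| .
\]
These two facts give $\jp T\|\zeta(T)\|_-\ls[\Gamma]_T$. For $T\le2$ the second fact suffices.

\emph{Step 3: the boost.}
The operator $\mathcal D=M\pd_s-\sigma_1\pd_x-J$ satisfies $\mathcal D(Z+\frac12\sigma_1)=(Z-\frac12\sigma_1)\mathcal D$. Using $E\sigma_1+\sigma_1E=\sigma_1$, we find that $\Psi=(Z+\frac12\sigma_1)\zeta\in C([0,T];L^2)$ is a weak solution of
\[
M\Psi_s=\LL\Psi+S+(Z-\tfrac12\sigma_1)\Gamma,\qquad S=\tau(F'J-d'E)\zeta+\tfrac12d\,\sigma_1\zeta .
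\]
Its initial value is $\Psi(0)=(1-c^2)xM^{-1}\Gamma(0)$. By \eqref{eq:coef} and Step 1,
\[
\|\kappa^{1/2}\hat S\|_{L^2_\lambda\HH_+}\ls\|\hat\zeta\|_{\mathcal Y_-}\ls[\Gamma]_T .
\]
The function $\Psi^\perp=\Psi-\jp{M\Psi,\varphi}\varphi$ solves the same equation with $\tilde\LL$ in place of $\LL$, and with each source $g$ replaced by $g-\jp{g,\varphi}M\varphi$. This map is bounded on $L^2$ and on $\HH_+$. Apply \eqref{eq:sm2} to $S$, \eqref{eq:sm1} to the $\Gamma_1$ terms, and the boundedness of $\U$ to $\Psi(0)$ and the $\Gamma_0$ terms. We get $\|\Psi^\perp(T)\|\ls[\Gamma]_T$.

Finally, $MZ\zeta=(x+c\tau)(\LL\zeta+\Gamma)+\tau M\zeta_x$. Integrating by parts against $\varphi$ gives
\[
|\jp{M\Psi(T),\varphi}|\ls\jp T\big(\|\zeta(T)\|_-+\|\Gamma(T)\|\big)\ls[\Gamma]_T .
\]
Since $\|\zeta(T)\|\ls[\Gamma]_T$ by the same Duhamel estimates, \eqref{eq:Zest} follows.
\end{proof}

\section{Decay of the radiation}\label{sec:decay}

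We return to the coordinates $(y,t)$. The next result converts slowly growing $L^2$ bounds into pointwise decay with no loss. It uses the fact that the nonlinearity conserves $|B|^2$ away from the kink.

\begin{proposition}\label{prop:decay}
Let $0<\delta\le\frac1{40}$, and let $B\in C([0,T];H^4)\cap C^1([0,T];H^3)$ solve $B_t=\sigma_1B_y+JB+f$. Suppose that $|B\cdot f|\le C_0e^{y-ct}|B|^2$ for $y\le ct$, and that
\[
\|B\|_{H^4}+\|ZB\|+\|(t+y)_-B\|+\jp t\|f\|+\jp t\|B\|_{L^2(y\ge ct)}\le A\jp t^\delta .
\]
Then $\|B(t)\|_{L^\infty}\le CA\jp t^{-1/2}$, where $C$ depends only on $c$ and $C_0$.
\end{proposition}

\begin{proof}
Normalize $A=1$. By Sobolev's inequality we may assume $t\ge t_0$, a large constant. Set
\begin{gather*}
p=\tfrac1{\sqrt2}(B_1+B_2),\qquad q=\tfrac1{\sqrt2}(B_1-B_2),\qquad\rho=p^2+q^2,\\
Q=(t+y)p^2+(t-y)q^2,\qquad P=(t+y)p^2-(t-y)q^2 .
\end{gather*}
Let $g=|ZB|+|B|+t|f|$, so that $\|g\|\ls t^\delta$, and let $\mathcal S=t\pd_t+y\pd_y$. The equations read $p_t-p_y=-q+O(|f|)$ and $q_t+q_y=p+O(|f|)$. For $|y|\le2t$ they imply
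\begin{equation}\label{eq:ell}
(t+y)p_y=yq+O(g),\qquad(t-y)q_y=-yp+O(g).
\end{equation}
Using these relations and $\mathcal S\mp Z=(t\mp y)(\pd_t\mp\pd_y)$, we obtain
\begin{equation}\label{eq:ids}
Q_y=O(|B|g),\qquad\mathcal S(pq)=P+O(|B|g),\qquad(t^2-y^2)(pq)_y=-yP+O(t|B|g).
\end{equation}

\emph{Step 1: the region $y\ge ct-2t^{7/8}$.}
On $y\ge ct$, \eqref{eq:GN} gives $|B|\ls t^{-7/8+\delta}$. On $ct-2t^{7/8}\le y\le ct$ we have $Q\simeq t|B|^2$, so $|\pd_y\sqrt Q|\ls t^{-1/2}g$. Integrating from $y=ct$ gives $|B|\ls t^{-9/16+\delta}\le t^{-1/2}$.

\emph{Step 2: the region $t+y\le2t^{7/8}$.}
For $t^{-3/8}\le\theta\le\frac12$ let $I_\theta=\{|t+y|\le\theta t\}$. Let $\bar p,\bar q$ be the $L^2(I_\theta)$ norms of $t^{-\delta}p$ and $t^{-\delta}q$. By \eqref{eq:ell} and \eqref{eq:GN},
\[
\bar q\ls t^{-1}+\theta\bar p^{\,3/4},\qquad\bar p\ls t^{-1}+\bar q^{\,3/4}.
\]
Hence $\bar p\ls t^{-3/4}+\theta^{3/4}\bar p^{\,9/16}$, and therefore $\bar p+\bar q\ls\theta^{12/7}$.

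Take $\theta=t^{-3/8}$ and use the bound on $(t+y)_-B$. The $L^2$ norm of $B$ on $\{t+y\le t^{5/8}\}$ is then $O(t^{-5/8+\delta})$. By \eqref{eq:GN}, $|B|\ls t^{-35/64+\delta}\le t^{-1/2}$ on this set.

If instead $t+y=\theta t$ with $t^{-3/8}\le\theta\le2t^{-1/8}$, then
\[
\theta t|B(y)|^2\le Q(y)\le\frac1{|I_\theta|}\int_{I_\theta}|Q|+\int_{I_\theta}|Q_y|\ls t^{2\delta}\theta^{12/7}.
\]
So $t|B(y)|^2\ls t^{2\delta-5/56}\le1$.

\emph{Step 3: the interior.}
Fix a ray $y=c't$ with $-1<c'<c$. Let $t_1\ge t_0$ be the first time at which $-t+t^{7/8}\le c't\le ct-t^{7/8}$. Earlier points of the ray are covered by Steps 1 and 2, so let $t\ge t_1$. Put $\varsigma=(y-c't)/\sqrt t$ and $I=\{y:|\varsigma|\le1\}$. On $I$, the quantities $t\pm y$ and $ct-y$ are at least $\frac12t^{7/8}$.

Integrating $Q_y$ from $y=ct$ gives $Q\ls t^{2\delta}$ on $I$. Consequently,
\begin{equation}\label{eq:rough}
\sup_I|B|^2\ls t^{-7/8+2\delta},\qquad\int_I|B|g\,dy\ls t^{-3/16+2\delta}.
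\end{equation}
Let $\Lambda=t^2/(t^2-y^2)$. On $I$ we have $\Lambda\ls t^{1/8}$ and $|\Lambda_y|\ls t^{-3/4}$. So the oscillation of $\Lambda Q$ on $I$ is $O(t^{-1/16+2\delta})$. The identity $(t^2-y^2)\rho=tQ-yP$ and \eqref{eq:ids} give
\[
t\rho=\Lambda Q+t(pq)_y+O(\Lambda|B|g).
\]
Integrate against a fixed function $\phi\in C_c^\infty(-1,1)$, and integrate by parts in the second term. By \eqref{eq:rough},
\begin{equation}\label{eq:avg}
t^{1/2}\int\phi(\varsigma)\rho\,dy=(\Lambda Q)(c't,t)\int\phi+O\big(t^{-1/16+2\delta}\big).
\end{equation}

Now choose $\phi$ with $\int\phi=1$, and let $\mathcal M(t)$ be the left side of \eqref{eq:avg}. Then $|\mathcal M(t_1)|\ls1$, by Steps 1 and 2 if $t_1>t_0$, and trivially otherwise. We have
\[
\rho_t=(p^2-q^2)_y+2B\cdot f,\qquad t(p^2-q^2)=P-y\rho,\qquad\mathcal S\varsigma=\varsigma/2 .
\]
It follows that
\[
\mathcal M'=\frac1{2t}\,t^{1/2}\int(\varsigma\phi)'\rho\,dy-\frac1t\int\phi'P\,dy+2t^{1/2}\int\phi\,B\cdot f\,dy .
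\]
The function $(\varsigma\phi)'$ has integral zero, so the first term is $O(t^{-17/16+2\delta})$ by \eqref{eq:avg}. The last term is $O(te^{-t^{7/8}/2})$. For the middle term, \eqref{eq:ids} and \eqref{eq:rough} give
\[
\frac1t\int\phi'P\,dy=\frac d{dt}\int\phi'pq\,dy-\frac1t\int\big(\phi'+\tfrac12\varsigma\phi''\big)pq\,dy+O\big(t^{-19/16+2\delta}\big),
\]
and $\int_I|pq|\,dy\ls t^{-3/8+2\delta}$. Since $2\delta<\frac1{16}$, integration in $t$ gives $|\mathcal M|\ls1$. By \eqref{eq:avg}, $t|B|^2\le2\Lambda Q\ls1$ on the ray, uniformly in $c'$.
\end{proof}

\section{Nonlinear stability of moving kinks}\label{sec:nonlinear}

\subsection{The a priori estimate}
For $\psi=\psi^h$, write $\alpha^h(s)=\jp{M\psi,\varphi}$. Let $\omega=(s+(1-c)x)_-$, which is a constant multiple of $(t+y)_-$. Define
\begin{align*}
\mathcal E(s)&=\|\psi\|_{H^4}+\|Z\psi\|+\|\omega\psi\|+\jp s\|\psi\|_-+\Big(\int_0^s\jp{s'}^{4/3}\|\psi(s')\|_-^2\,ds'\Big)^{1/2},\\
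Y(T,h)&=|h|+\sup_{0\le s\le T}\big(\jp s^{1/2}\|\psi\|_{L^\infty}+\jp s^{-\delta}\mathcal E(s)\big).
\end{align*}
The function $Y$ is continuous in $(T,h)$.

\begin{proposition}\label{prop:apriori}
There is a constant $C_1$ with the following property. If $\epsilon$ is small, $T<T_*$, $\alpha^h(T)=0$ and $Y=Y(T,h)\le1$, then $Y\le C_1(\epsilon+Y^2)$.
\end{proposition}

\begin{proof}
Put $A=\epsilon+Y^2$ and $\alpha=\alpha^h$. Applying \eqref{eq:GN} on unit intervals gives
\begin{equation}\label{eq:loc}
\|\varpi\psi\|_{L^\infty}\ls Y\jp s^{-7/8+\delta},\qquad\|\psi_x\|_-\ls Y\jp s^{-3/4+\delta}.
\end{equation}

\emph{Step 1: the phase.}
Since $\LL^*\varphi=0$, we have $\alpha'=\jp{G,\varphi}$. As $|\varphi|\ls\varpi^2$, this gives $|\alpha'|\ls\|\psi\|_-^2+\|G_2\|$ and $|\alpha''|\ls\|\psi\|_-\|\psi_s\|_-+\|\pd_sG_2\|$. Integrate $\alpha'$ backwards from $T$, using the last term of $\mathcal E$ on dyadic intervals. With \eqref{eq:G2} and \eqref{eq:loc} we obtain
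\begin{equation}\label{eq:alpha}
|\alpha|\ls A\jp s^{-4/3+2\delta},\qquad|\alpha'|\ls A\jp s^{-2+2\delta},\qquad|\alpha''|\ls A\jp s^{-7/4+2\delta}.
\end{equation}
By \eqref{eq:ansatz},
\[
\alpha(0)=\sqrt2\int r(x)\big(r(x+h)-r(x)\big)dx+O(\epsilon)=h/\sqrt2+O(h^2+\epsilon).
\]
Hence $|h|+\|\psi(0)\|_\X\ls A$.

\emph{Step 2: the forcing.}
The function $\zeta=\psi-\alpha\varphi$ satisfies $\jp{M\zeta,\varphi}=0$ and $M\zeta_s=\LL\zeta+\Gamma_0+\Gamma_1$, where
\[
\Gamma_0=G_0,\qquad\Gamma_1=G_1+G_2-\alpha'M\varphi .
\]
Recall that $G_0$ is cubic, and that $|x|\ls s+\omega$ on its support. The Moser estimate and the chain rule give
\begin{gather*}
\|G_0\|_{H^4}+\|ZG_0\|+\|\omega G_0\|\ls\|\psi\|_{L^\infty}^2\mathcal E(s)\ls A\jp s^{-1+\delta},\\
\|(\jp s+|x|)G_0\|\ls A\jp s^\delta,\\
\|\jp x^2G_0\|_-\ls\|\psi\|_{L^\infty}^2\|\psi\|_-^{9/10}\|\psi\|^{1/10}\ls A\jp s^{-19/10+\delta}.
\end{gather*}
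By \eqref{eq:G1}, and the Moser estimate on unit intervals,
\[
\jp s\|\jp xG_1\|_++\|ZG_1\|_++\sum_{j\le4}\|\pd_x^jG_1\|_+\ls\|\varpi\psi\|_{L^\infty}\mathcal E(s)\ls A\jp s^{-7/8+2\delta}.
\]
By \eqref{eq:G2} and \eqref{eq:alpha}, the same norms of $\Gamma_1$ are $O(A\jp s^{-3/4+2\delta})$, which is square integrable. Since also $\frac43-\frac{19}{10}+\delta<-\frac12$, we conclude that $[\Gamma]_s\ls A\jp s^\delta$ for all $s\le T$.

\emph{Step 3: the $L^2$ estimates.}
Proposition \ref{prop:Z}, applied on each interval $[0,s]$, bounds the second, fourth and fifth terms of $\mathcal E$ for $\zeta$.

For the first term, note that $\sum_{j\le4}\|(M^{-1}\tilde\LL)^j\zeta\|\simeq\|\zeta\|_{H^4}$, and that these powers commute with the semigroup. So \eqref{eq:sm1} gives
\[
\|\zeta(s)\|_{H^4}\ls\|\zeta(0)\|_{H^4}+\int_0^s\|\Gamma_0\|_{H^4}\,ds'+\sum_{j\le4}\|\pd_x^j\Gamma_1\|_{L^2_T\HH_+}\ls A\jp s^\delta .
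\]
By \eqref{eq:alpha}, the contribution of $\alpha\varphi$ to all four terms is $O(A)$.

For the remaining term, \eqref{eq:psi} gives
\[
\frac d{ds}\int\omega^2\psi\cdot M\psi=-2\int\omega\,\psi\cdot(I-\sigma_1)\psi-2\int\omega^2d\,\psi_2^2+2\int\omega^2\psi\cdot G\le2\|\omega\psi\|\|\omega G\| .
\]
As $\omega\le|x|$, Step 2 gives $\|\omega G\|\ls A\jp s^{-1+\delta}$. We have shown that
\begin{equation}\label{eq:Eimp}
\mathcal E(s)\ls A\jp s^\delta .
\end{equation}

\emph{Step 4: the pointwise estimate.}
On $x\ge0$, \eqref{eq:Eimp} and \eqref{eq:GN} give $|\psi|\ls A\jp s^{-7/8+\delta}$. For $x\le0$, we consider
\[
B=b(y+h/\gamma,t)-b_*(y-ct)=M^{1/2}(w\psi+\vartheta^h).
\]
It solves $B_t=\sigma_1B_y+JB+f$, with
\[
f=\big(\N(|b_*+B|^2)-1\big)JB+\big(\N(|b_*+B|^2)-\N(|b_*|^2)\big)Jb_* .
\]
Thus $|f|\ls r|B|+|B|^3$. Since $B\cdot JB=0$, we also have $|B\cdot f|\ls r|B|^2$, and $r\ls e^{y-ct}$ for $y\le ct$. Moreover $|Zw|=|\tau w'|\ls\jp s\varpi$. By \eqref{eq:Eimp} and Lemma \ref{lem:far}, the hypotheses of Proposition \ref{prop:decay} hold with a constant multiple of $A$. On $x\le0$ we have $|\psi|\simeq|B|$, so $\|\psi\|_{L^\infty}\ls A\jp s^{-1/2}$. Together with Step 1 and \eqref{eq:Eimp}, this gives $Y\ls A$.
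\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Global existence and the phase shift.}
For small $\epsilon$, Proposition \ref{prop:apriori} says that
\begin{equation}\label{eq:boot}
\alpha^h(T)=0\ \text{ and }\ Y(T,h)\le\min\big(1,\tfrac1{2C_1}\big)\quad\Longrightarrow\quad Y(T,h)\le2C_1\epsilon .
\end{equation}
Let $\mathcal T$ be the set of $T<T_*$ for which some $h$ satisfies $\alpha^h(T)=0$ and $Y(T,h)\le2C_1\epsilon$. By \eqref{eq:ansatz} and an integration by parts,
\[
\pd_h\alpha^h=\frac1{\sqrt2}-\sqrt2\int r'w\,e_1\cdot M\psi^h\,dx=\frac1{\sqrt2}+O\big(\|\psi^h\|_{L^\infty}\big).
\]
So $\alpha^h(0)$ vanishes at some $h=O(\epsilon)$, and $0\in\mathcal T$ by \eqref{eq:boot}.

Suppose that $T'=\sup\mathcal T$ is finite. Then $\psi^0$ is bounded in $L^\infty$ up to time $T'$, so $T'<T_*$. By compactness in $h$ and continuity, $T'\in\mathcal T$. The implicit function theorem, the continuity of $Y$ and \eqref{eq:boot} then show that $\mathcal T$ contains times larger than $T'$. This is a contradiction.

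Hence $T_*=\infty$, and there are $T_j\to\infty$ and shifts $h_j\to h$ with $Y(T_j,h_j)\le2C_1\epsilon$. Since $Y$ is continuous in $h$ and nondecreasing in $T$, we get $Y(T,h)\le2C_1\epsilon$ for all $T$. Set $\xi_0=h/\gamma$. Up to this translation, the function $B$ of the theorem is that of Step 4 above.

\emph{Parts 1 and 2.}
We have $Ww\ls1$, with all derivatives. So the weighted $L^\infty$ and $H^4$ bounds follow from the bound on $Y$ and Lemma \ref{lem:far}. Next,
\[
\Big|\frac d{dt}\|B\|^2\Big|=2\Big|\int B\cdot f\Big|\ls\int r|B|^2\ls\epsilon^2\jp t^{-2+2\delta}.
\]
Hence $\|B\|\ls\epsilon$, and $m_\infty$ exists.

The bound on $\|\psi\|_-$ gives Part 1 with $L^2$ in place of $H^1$. For large $t$ and $ct+R\le y\le\frac{1+c}2t$, \eqref{eq:ell} gives $|B_y|\ls|B|+|f|+t^{-1}|ZB|$. The $L^2$ norm of the right side on this interval is at most $C_R\,\epsilon t^{-1+\delta}$. On $y\ge\frac{1+c}2t$, the weighted $H^4$ bound gives exponential decay in $t$. This proves Part 1.

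\emph{Part 3.}
In the moving frame, $\pd_t|b|^2=\pd_\xi(c|b|^2+2uv)$. The flux vanishes at both ends, because $\sin2\theta_c=-c$. So $\int(|b|^2-|b_*|^2)\,d\xi$ is conserved. Since $\int(|b_*(\xi-\xi_0)|^2-|b_*(\xi)|^2)\,d\xi=-\xi_0$, this means that
\[
\int\big(2b_*\cdot B_0+|B_0|^2\big)\,d\xi=-\xi_0+2\int b_*(\xi-\xi_0)\cdot B\,d\xi+\|B\|^2 .
\]
The middle term is $O(\|\psi\|_-+\|e^{\bar ax}\vartheta\|)$ and tends to zero, which gives the formula for $\xi_0$. Finally, the $L^2$ norm of $B$ outside $-2t\le y\le ct$ tends to zero. Therefore $m_\infty\le3t\|B\|_{L^\infty}^2+o(1)$. \qed

\section{Conclusions}
For every nonlinearity satisfying \eqref{eq:N}, each moving kink of \eqref{eq:pde} is asymptotically stable under small localized perturbations. The motion of the kink damps the linearized flow, and this rules out internal modes and threshold resonances. The part of the perturbation that escapes the core disperses in the zero state behind it. Its mass, together with the initial excess mass, determines the phase shift.

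\appendix
\section{Proofs of some technical results}

\subsection{Proof of Lemma \ref{lem:far}}\label{app:far}
Write $\F(e_1+\Theta)=2K(\Theta_1-c\Theta_2)e_2+\mathcal R(\Theta)$, with $\mathcal R(\Theta)=O(|\Theta|^2)$. Consider on the whole line the problem
\[
M\Theta_s=\sigma_1\Theta_x+2K(\Theta_1-c\Theta_2)e_2+\chi_+\mathcal R(\Theta),\qquad\Theta(0)=\chi_+\beta_0 .
\]
In the variables $\Theta_\pm=(1\mp c)(\Theta_1\pm\Theta_2)$, the linear part is
\[
\pd_s\Theta_\pm=\pm(1\mp c)^{-1}\pd_x\Theta_\pm\pm K(\Theta_++\Theta_-).
\]
Along the linear flow,
\[
\frac12\frac d{ds}\int e^{2\bar ax}(\Theta_+^2+\Theta_-^2)=-\int e^{2\bar ax}\Big[\Big(\frac{\bar a}{1-c}-K\Big)\Theta_+^2+\Big(K-\frac{\bar a}{1+c}\Big)\Theta_-^2\Big].
\]
Both coefficients are positive by \eqref{eq:a}. The linear equation has constant coefficients, so its solutions decay exponentially in the norm $\|e^{\bar ax}\cdot\|_{H^4}$. The nonlinear term is quadratically small in this norm, because $e^{\bar ax}\ge1$ on the support of $\chi_+$. The contraction principle gives a global solution with $\|e^{\bar ax}\Theta\|_{H^4}\ls\epsilon e^{-\nu_0s}$, and the equation bounds $\Theta_s$. Now take
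\[
\vartheta=\chi_+\Theta,\qquad k=\chi_+^2\mathcal R(\Theta)-\mathcal R(\chi_+\Theta)-\chi_+'\sigma_1\Theta . \tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:green}}\label{app:green}
Let $\Sigma(x)=(e^{2\mu x}-1)/(2\mu)$, and set
\[
\mathsf e=\Big(1,\frac z{1+\mu}\Big)^{\mathsf T},\qquad\mathsf f=\big(z\Sigma,\ 1+(\mu-1)\Sigma\big)^{\mathsf T}.
\]
A function $e^{-czx}\phi$ solves the homogeneous equation if and only if $z\phi_1=\phi_2'+\phi_2$ and $z\phi_2=\phi_1'-\phi_1$. This system has the solutions $e^{\mu x}\mathsf e$ and
\[
e^{-\mu x}\mathsf f=\big(z\mu^{-1}\sinh\mu x,\ \cosh\mu x-\mu^{-1}\sinh\mu x\big)^{\mathsf T}.
\]
Moreover $\mathsf f\,\mathsf e^{\mathsf T}-\mathsf e\,\mathsf f^{\mathsf T}=-J$ and $-\sigma_1J\sigma_3=I$. So differentiating \eqref{eq:green} gives $(zM-\LL_0)\phi=g$. The boundary condition holds because $\mathsf f_1(0)=0$, and $\phi\in H^1$ because $\Re\nu_\pm>0$. The only homogeneous solutions in $L^2(\R_-)$ are the multiples of $e^{\nu_-x}\mathsf e$. Since $\mathsf e_1\ne0$, the solution is unique.

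For $x\le0$ we have
\[
|\Sigma|\le|x|,\qquad|\mu\Sigma|\le1,\qquad|\pd_\mu\Sigma|\le x^2,\qquad|\mu\,\pd_\mu\Sigma|\le2|x| .
\]
Together with $|z|\le1+|\mu|$, $|1+\mu|\ge\max(1,|\mu|)$ and \eqref{eq:kappa}, these give the bounds on $\mathsf e$ and $\mathsf f$. The kernels of $R_0$ and $\kappa\,\pd_zR_0$ are thus $O(\jp x^2\jp{x'})$, and so are Hilbert--Schmidt from $\HH_+$ to $\HH_-$. \qed

\subsection{Proof of Lemma \ref{lem:laplace}}\label{app:laplace}
By density, let $g\in C_c^\infty(0,\infty)$. The function
\[
H(z)=\Big(\frac{1+z}\mu\Big)^{1/2}\int_0^\infty e^{-\nu_+x}g(x)\,dx
\]
is analytic on $\Re z>0$, and $|H|\le C_g\kappa^{-1/2}\jp{|z|}^{-1}$. By \eqref{eq:kappa} it belongs to the Hardy space $H^2$ of the half-plane. Its norms on vertical lines are therefore bounded by its norm on $z=i\lambda$, which we now estimate.

For $\pm\lambda>1$ we have $\nu_+=ik(\lambda)$, where $k=\pm\sqrt{\lambda^2-1}+c\lambda$. Here
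\[
k'(\lambda)\ge(1-|c|)\frac{|\lambda|}{\sqrt{\lambda^2-1}}\gtrsim\kappa^{-1},
\]
so Plancherel's theorem in $k$ gives the bound.

For $|\lambda|<1$ we have $\Re\nu_+=\mu=\sqrt{1-\lambda^2}$, so $|H|\le\kappa^{-1/2}\int e^{-\mu x}|g|\,dx$. On $|\lambda|\le\frac12$, use the Cauchy--Schwarz inequality. On $\frac12\le|\lambda|<1$, use $\kappa^{-1}\ls|d\mu/d\lambda|$ and the boundedness of the Laplace transform on $L^2(\R_+)$. \qed

\begin{thebibliography}{99}
\bibitem{BP} V. S. Buslaev and G. S. Perelman, Scattering for the nonlinear Schr\"odinger equation: states close to a soliton, \emph{St. Petersburg Math. J.} 4 (1993).
\bibitem{CL} T. Candy and H. Lindblad, Long range scattering for the cubic Dirac equation on $\R^{1+1}$, \emph{Differential Integral Equations} 31 (2018), 507--518.
\bibitem{CLY} G. Chen, Y. Li and Z. Yang, Asymptotic stability of moving kinks with an internal mode, arXiv:2611.13279.
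\bibitem{ChL} G. Chen and J. L\"uhrmann, Asymptotic stability of the sine-Gordon kink, arXiv:2411.07004.
\bibitem{Del} J.-M. Delort, Existence globale et comportement asymptotique pour l'\'equation de Klein--Gordon quasi lin\'eaire \`a donn\'ees petites en dimension 1, \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 1--61.
\bibitem{DLWZ} Q. Du, H. Li, M. I. Weinstein and L. Zhang, Discontinuous Galerkin methods for a first-order semi-linear hyperbolic continuum model of a topological resonator dimer array, arXiv:2305.00072.
\bibitem{GPR} P. Germain, F. Pusateri and F. Rousset, The nonlinear Schr\"odinger equation with a potential, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018).
\bibitem{HVA} Y. Hadad, V. Vitelli and A. Al\`u, Solitons and propagating domain walls in topological resonator arrays, \emph{ACS Photonics} 4 (2017).
\bibitem{IT} M. Ifrim and D. Tataru, Testing by wave packets and modified scattering in nonlinear dispersive pde's, arXiv:2204.13285.
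\bibitem{Kato} T. Kato, Wave operators and similarity for some non-selfadjoint operators, \emph{Math. Ann.} 162 (1966).
\bibitem{Kla} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein--Gordon equations in four space-time dimensions, \emph{Comm. Pure Appl. Math.} 38 (1985).
\bibitem{KMMV} M. Kowalczyk, Y. Martel, C. Mu\~noz and H. Van Den Bosch, A sufficient condition for asymptotic stability of kinks in general (1+1)-scalar field models, arXiv:2008.01276.
\bibitem{LHW} H. Li, A. Hofstrand and M. I. Weinstein, Stability of traveling waves in a nonlinear hyperbolic system approximating a dimer array of oscillators, arXiv:2402.07567.
\bibitem{LS} H. Lindblad and A. Soffer, A remark on asymptotic completeness for the critical nonlinear Klein--Gordon equation, \emph{Lett. Math. Phys.} 73 (2005).
\bibitem{Miz} T. Mizumachi, Asymptotic stability of small solitary waves to 1D nonlinear Schr\"odinger equations with potential, \emph{J. Math. Kyoto Univ.} 48 (2008).
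\bibitem{PW} R. L. Pego and M. I. Weinstein, Asymptotic stability of solitary waves, \emph{Comm. Math. Phys.} 164 (1994).
\bibitem{Sat} D. H. Sattinger, On the stability of waves of nonlinear parabolic systems, \emph{Adv. Math.} 22 (1976).
\bibitem{Ste} G. Stewart, Asymptotics for the cubic 1D NLS with a slowly decaying potential, arXiv:2408.03391.
\end{thebibliography}

\end{document}
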